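\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longleftrightarrow}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title[Braid transformations for involutions]{On braid transformations for involutions in Weyl groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Weyl group of type $B_n$ or $D_n$. Hu and Zhang showed that the reduced $I_\ast$-expressions of an involution in $W$ are connected by the usual braid transformations, the right end transformations of rank two, and one further transformation. We give a short proof which starts from the basic properties of roots. Its main step is a conjugation argument that produces a braid transformation from two descents with no division into cases. The same argument proves the word property of Hansson and Hultman for twisted involutions in any Coxeter group of finite rank.
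\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. We write $\ell$ for its length function and $m_{st}$ for the order of $st$, where $s,t\in S$. Fix an automorphism $\ast$ of $W$ which preserves $S$ and whose square is the identity.

\begin{dfn}
The set of \emph{twisted involutions} is $I_\ast:=\{w\in W\mid w^\ast=w^{-1}\}$. For $s\in S$ and $w\in I_\ast$, put
$$
s\ltimes w:=\begin{cases} sw&\text{if $sw=ws^\ast$,}\\ sws^\ast&\text{otherwise.}\end{cases}
$$
This element lies in $I_\ast$. Iterated products are evaluated from right to left.
\end{dfn}

\begin{dfn}
A sequence $(r_1,\dots,r_k)$ in $S$ is an \emph{$I_\ast$-expression} for $w$ if $w=r_1\ltimes\cdots\ltimes r_k\ltimes 1$. The least possible $k$ is the \emph{rank} $\rho(w)$, and the expressions with $\rho(w)$ letters are called \emph{reduced}.
\end{dfn}

Up to the choice of left or right, reduced $I_\ast$-expressions are the admissible sequences of Richardson and Springer \cite{RS}, the reduced $\underline S$-expressions of Hultman \cite{Hu2}, and the involution words of Hamaker, Marberg and Pawlowski \cite{HMP}.

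By Matsumoto's theorem \cite{Mat}, the ordinary reduced expressions of an element of $W$ are connected by the \emph{usual braid transformations}
$$
(\cdots,\underbrace{s,t,s,\dots}_{m_{st}},\cdots)\lra(\cdots,\underbrace{t,s,t,\dots}_{m_{st}},\cdots).
$$
For $I_\ast$-expressions one also needs \emph{right end transformations} $(\cdots,\ba)\lra(\cdots,\ba')$, where $\ba,\ba'$ are reduced $I_\ast$-expressions of one element. For $\ast=\id$, Hu and Zhang showed that those involving two generators suffice in type $A_n$ \cite{HZ1}, and that one more suffices in each of the types $D_n$ and $B_n$ \cite[Theorems 3.10 and 4.8]{HZ2}. Our purpose is to give a short proof of the latter result, stated below as Theorems \ref{mainD} and \ref{mainB}.

Several proofs are known. The original one starts from Lusztig's seven kinds of double cosets of a dihedral parabolic subgroup \cite{Lu}, lists the possible shapes of their minimal elements, and exhibits a chain of transformations for each shape. Hamaker, Marberg and Pawlowski \cite{HMP} found a much larger set of transformations which works for every $(W,S,\ast)$. With a computer, Marberg \cite{Mar1} reduced it to a short list in all finite and affine types. Hansson and Hultman \cite{HH} then proved by hand that this list always suffices. Their proof is the simplest earlier one that we know, and the closest to ours. We take its outline from them: join two descents of $w$ when a usual braid transformation exchanges them, and show that the resulting graph is connected unless $w$ is one of a few longest elements.

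The difficulty lies in producing the edges of this graph. In \cite[Lemmas 3.2--3.6]{HH} this takes five lemmas, which use the exchange property for twisted involutions, the expansion of $I_\ast$-expressions into ordinary reduced words, and repeated exchanges in those words. Another derivation, by cases, is in \cite[Section 3]{Mar2}. We replace all of this by one observation (Lemma \ref{key}). Suppose that $s,t$ are descents of an involution $w$ which does not preserve the plane of their simple roots, and let $x=sts\cdots$ have $m_{st}-1$ factors. Then conjugation by $x$ lowers the rank at every letter, both for $w$ and for $t\ltimes w$. Since $x^{-1}tx$ is a simple reflection, the two descending chains close up to a braid transformation. Also, the type by type inspection in \cite[Lemma 3.9]{HH} is replaced by the remark that a complete bipartite graph without cycles is a star. We assume no result about twisted involutions, and we use no exchange property, Bruhat order or double cosets. No chain of transformations has to be written down.

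In Section 2 we carry out this argument for any $(W,S,\ast)$. Sections 3 and 4 specialise it to types $D_n$ and $B_n$, where it only remains to evaluate the two sides of the extra transformation. In Section 5 we read off the theorem of Hansson and Hultman and check that the extra transformations cannot be omitted.

\section{Reduced $I_\ast$-expressions}

Let $V$ be the geometric representation of $W$, with its invariant form, its basis of simple roots $\alpha_s$ ($s\in S$), and its root system $\Phi=\Phi^+\sqcup\Phi^-$. For $J\subseteq S$, let $W_J:=\langle J\rangle$ and let $V_J$ be the span of $\{\alpha_s\mid s\in J\}$. We use the following textbook facts; see \cite{BB,Hum}.
\begin{enumerate}
\item[(R1)] For $x\in W$ and $s\in S$, we have $\ell(xs)<\ell(x)$ if and only if $x\alpha_s\in\Phi^-$. The only roots proportional to $\alpha_s$ are $\pm\alpha_s$, and $s$ permutes $\Phi^+\setminus\{\alpha_s\}$.
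\item[(R2)] If $x\in W_J$ and $v\in V$, then $xv-v\in V_J$. Hence $W_J$ permutes each of the sets $\Phi^+\setminus V_J$ and $\Phi^-\setminus V_J$.
\item[(R3)] If some $x\in W$ satisfies $\ell(sx)<\ell(x)$ for all $s\in J$, then $W_J$ is finite. If $W_J$ is finite, then the Coxeter graph of $J$ has no cycles, the longest element $w_J$ of $W_J$ satisfies $w_J^2=1$, and $-w_J$ permutes $\{\alpha_s\mid s\in J\}$.
\end{enumerate}

Let $\delta$ be the isometry of $V$ with $\delta\alpha_s=\alpha_{s^\ast}$, so that $\delta x\delta=x^\ast$ for $x\in W$. For $w\in I_\ast$ put $\wt w:=w\delta$. (In Sections 3 and 4 we have $\delta=1$, so a reader interested only in those sections may erase all tildes.) Then $\wt w^{\,2}=1$ and
\begin{equation}\label{action}
\wt{s\ltimes w}=\begin{cases}s\wt w&\text{if $s$ commutes with $\wt w$,}\\ s\wt ws&\text{otherwise.}\end{cases}
\end{equation}
Since $\wt ws\wt w$ is the reflection along $\wt w\alpha_s$, the first case occurs exactly when $\wt w\alpha_s=\pm\alpha_s$. From (\ref{action}) we get $s\ltimes s\ltimes w=w$, which we use freely. For $x\in W$ put $w^x:=x^{-1}wx^\ast\in I_\ast$, so that $\wt{w^x}=x^{-1}\wt wx$. Conjugating (\ref{action}) by $x$ gives
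\begin{equation}\label{conj}
(t\ltimes w)^x=r\ltimes w^x\qquad\text{whenever $r,t\in S$ and $tx=xr$.}
\end{equation}

We call $s$ a \emph{descent} of $w$ if $\ell(sw)<\ell(w)$. As $\wt w=\delta w^{-1}$, this is equivalent to $\wt w\alpha_s\in\Phi^-$. The next lemma is well known \cite{RS,Hu1,Lu}; we include its proof.

\begin{lem}\label{rank}
For $w\in I_\ast$, let $d(w)$ be the dimension of the $(-1)$-eigenspace of $\wt w$. Then
$$
\rho(w)=\tfrac12\bigl(\ell(w)+d(w)-d(1)\bigr).
$$
Moreover, $\rho(s\ltimes w)=\rho(w)-1$ if $s$ is a descent of $w$, and $\rho(s\ltimes w)=\rho(w)+1$ otherwise. In particular, the descents of $w$ are the first letters of its reduced $I_\ast$-expressions.
\end{lem}

\begin{proof}
Denote the right-hand side by $f(w)$, and let $e:=\ell(sw)-\ell(w)=\pm1$. If $s$ commutes with $\wt w$, then $\wt w\alpha_s=e\alpha_s$. Passing to $s\wt w$ negates this eigenvalue and changes nothing on $\alpha_s^\perp$, so both $\ell$ and $d$ change by $e$. Otherwise, the root $sw\alpha_{s^\ast}=s\wt w\alpha_s$ has the same sign as $\wt w\alpha_s$. Thus $\ell(sws^\ast)=\ell(w)+2e$, while $d$ is unchanged. In both cases $f(s\ltimes w)=f(w)+e$.

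As $f(1)=0$, every $I_\ast$-expression for $w$ has at least $f(w)$ letters. Applying descents one after another decreases $\ell$, so it leads from $w$ to $1$, necessarily in $f(w)$ steps. This gives an expression with $f(w)$ letters.
\end{proof}

\begin{dfn}
Two descents $s\neq t$ of $w\in I_\ast$ are \emph{linked} if, for some sequence $\bb$, both
$$
(\underbrace{s,t,s,\dots}_{m_{st}},\bb)\quad\text{and}\quad(\underbrace{t,s,t,\dots}_{m_{st}},\bb)
$$
are reduced $I_\ast$-expressions for $w$. Note that $m_{st}<\infty$ by (R3).
\end{dfn}

The statement of the following lemma is a reformulation of part of \cite[Lemma 3.6]{HH}. Its proof is the main point of this paper.

\begin{lem}\label{key}
Let $s\neq t$ be descents of $w\in I_\ast$, and let $K:=\{s,t\}$. If $\wt w$ does not preserve $V_K$, then $s$ and $t$ are linked.
\end{lem}

\begin{proof}
By symmetry we may assume that $\wt w\alpha_s\notin V_K$. Put
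$$
P:=(\Phi^+\cap V_K)\setminus\{\alpha_t\},\qquad N:=\Phi^-\setminus V_K .
$$
A root in $P$ has the form $a\alpha_s+c\alpha_t$ with $a>0$ and $c\geq0$. Both $\wt w\alpha_s$ and $\wt w\alpha_t$ are negative, so no cancellation occurs in $a\wt w\alpha_s+c\wt w\alpha_t$. Hence $\wt w(P)\subseteq N$. Since $t$ permutes both $P$ and $N$, (\ref{action}) gives
$$
\wt y(P)\subseteq N\qquad\text{for both $y=w$ and $y=t\ltimes w$.}
$$

Let $m:=m_{st}$, $(r_1,\dots,r_m):=(s,t,s,\dots)$ and $x_i:=r_1\cdots r_i$, with $x_0=1$. Let $1\leq i<m$. The words $r_1\cdots r_i$ and $tr_1\cdots r_i$ are reduced in $W$, so the root $\beta_i:=x_{i-1}\alpha_{r_i}$ and its image $t\beta_i$ are positive. That is, $\beta_i\in P$. For either choice of $y$ we get
$$
\wt{y^{x_{i-1}}}\,\alpha_{r_i}=x_{i-1}^{-1}\,\wt y\,\beta_i\in N .
$$
This root is negative and differs from $-\alpha_{r_i}$. So $r_i$ is a descent of $y^{x_{i-1}}$, and $r_i\ltimes y^{x_{i-1}}=y^{x_i}$. With $x:=x_{m-1}$, it follows that
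$$
y=r_1\ltimes\cdots\ltimes r_{m-1}\ltimes y^x,\qquad \rho(y^x)=\rho(y)-(m-1).
$$
Put $b:=(t\ltimes w)^x$, so that $\rho(b)=\rho(w)-m$. The braid relation in $W$ reads $tx=xr_m$, so $w^x=r_m\ltimes b$ by (\ref{conj}). The two choices of $y$ now give
$$
w=r_1\ltimes\cdots\ltimes r_{m-1}\ltimes r_m\ltimes b\quad\text{and}\quad w=t\ltimes r_1\ltimes\cdots\ltimes r_{m-1}\ltimes b .
$$
Take for $\bb$ any reduced $I_\ast$-expression for $b$.
\end{proof}

\begin{dfn}\label{special}
A subset $J=J^\ast$ of $S$ with $W_J$ finite is \emph{special} if
\begin{enumerate}
\item[(i)] $|J|=2$; or
\item[(ii)] $|J|\geq3$, the Coxeter graph of $J$ is a star (a tree with one vertex, the centre, joined to all the others), and $\wt{w_J}$ acts on $V_J$ as $-1$.
\end{enumerate}
The two \emph{sides} of $J$ are its one-element subsets in case (i), and the centre and the set of leaves in case (ii). A \emph{crossing pair} for $J$ is a pair of reduced $I_\ast$-expressions for $w_J$ whose first letters lie on different sides.
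\end{dfn}

Crossing pairs exist by Lemma \ref{rank}, because $w_J\in I_\ast$ has descent set $J$.

\begin{lem}\label{star}
Suppose that the descent set $J$ of $w\in I_\ast$ is the disjoint union of nonempty sets $X$ and $Y$, and that no element of $X$ is linked to an element of $Y$. Then $w=w_J$, and $J$ is special with sides $X$ and $Y$.
\end{lem}

\begin{proof}
By Lemma \ref{key}, $\wt w$ preserves $V_{\{s,t\}}$ for all $s\in X$ and $t\in Y$. Hence it preserves $V_J$. So $\wt w\alpha_q$ lies in $\Phi^-\cap V_J$ if $q\in J$, and in $\Phi^+\setminus V_J$ if $q\in S\setminus J$. In both cases $w_J\wt w\alpha_q$ is positive, by (R2) and (R3). Thus $w_Jw=1$ by (R1). Now $\delta=w_J\wt w$ preserves $V_J$, so $J=J^\ast$, and $-\wt w$ permutes the simple roots in $V_J$. If $|J|=2$ we are done.

Otherwise we may assume that $|Y|\geq2$. The permutation $-\wt w$ preserves every pair $\{\alpha_s,\alpha_t\}$ with $s\in X$ and $t\in Y$. Each $\alpha_s$ lies in two such pairs, so it is fixed, and then so is each $\alpha_t$. Hence $\wt w=-1$ on $V_J$.

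Suppose that some $s\in X$ and $t\in Y$ commute. Then $s\wt w\alpha_t=-\alpha_t$ and $t\wt w\alpha_s=-\alpha_s$. So $t\ltimes s\ltimes w=stw=s\ltimes t\ltimes w$, and this element has rank $\rho(w)-2$. This makes $s$ and $t$ linked, a contradiction. Therefore every vertex of $X$ is joined to every vertex of $Y$ in the Coxeter graph. As there are no cycles, $|X|=1$ and there are no edges within $Y$.
\end{proof}

\begin{thm}\label{general}
Choose a crossing pair $(\ba_J,\ba'_J)$ for each special subset $J$. For every $w\in I_\ast$, the set of reduced $I_\ast$-expressions for $w$ is connected by the usual braid transformations and the right end transformations $(\cdots,\ba_J)\lra(\cdots,\ba'_J)$.
\end{thm}

\begin{proof}
We use induction on $\rho(w)$, the case $w=1$ being trivial. Our transformations remain valid when a letter is added at the left. So, by the induction hypothesis for $s\ltimes w$, all reduced $I_\ast$-expressions for $w$ with first letter $s$ lie in one connected component.

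Suppose that there is more than one component. Let $X$ be the set of first letters in one of them, and $Y$ the set of remaining descents. No element of $X$ is linked to an element of $Y$. By Lemma \ref{star}, $w=w_J$ for a special subset $J$ with sides $X$ and $Y$. But then $\ba_J\lra\ba'_J$ joins our component to another one, which is absurd.
\end{proof}

The converse is known \cite{RS,HMP} and was not used above. For completeness we recall the standard argument, as in \cite[Section 1]{Mar1}.

\begin{prop}\label{preserve}
Usual braid transformations and right end transformations take reduced $I_\ast$-expressions for $w$ to reduced $I_\ast$-expressions for $w$.
\end{prop}

\begin{proof}
This is clear for right end transformations. Let $\circ$ be the Demazure product: the associative product on $W$ for which $s\circ x$ is the longer of $x$ and $sx$, and $x\circ s$ is the longer of $x$ and $xs$ (see \cite[Sections 7.1--7.2]{Hum}). Let $y\in I_\ast$. The length computations in Lemma \ref{rank} show that $s\circ y\circ s^\ast$ equals $y$ if $s$ is a descent of $y$, and equals $s\ltimes y$ otherwise. So a reduced $I_\ast$-expression $(r_1,\dots,r_k)$ for $w$ satisfies
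$$
w=r_1\circ\cdots\circ r_k\circ r_k^\ast\circ\cdots\circ r_1^\ast .
$$
A usual braid transformation does not change this product. Hence some subsequence of the new sequence is an $I_\ast$-expression for $w$. Since $\rho(w)=k$, it is the whole sequence.
\end{proof}

\begin{rem}\label{ranktwo}
Let $\ast=\id$, so that $d(1)=0$, and let $K=\{s,t\}$ with $2\leq m:=m_{st}<\infty$.

1) If $m=2$ or $3$, then $s\ltimes t=w_K=t\ltimes s$ has rank $2$. If $m=4$, then $s\ltimes t\ltimes s=w_K=t\ltimes s\ltimes t$ has rank $(4+2)/2=3$. These expressions are therefore crossing pairs for $K$. For $m=2$ the resulting right end transformation is a usual braid transformation.

2) Let $m\geq3$ and $z\in I_\ast\cap W_K$. Then $\ell(z)\leq m$, and $d(z)\leq2$ by (R2). Hence $\rho(z)\leq(m+2)/2<m$. In particular, no reduced $I_\ast$-expression ends with $m$ letters from $K$.
\end{rem}

\section{Weyl groups of type $D_n$}

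In this section $\ast=\id$ and $W=W(D_n)$. As in \cite{HZ2}, its simple reflections are the signed permutations
$$
s_u=(1,-2)(-1,2),\qquad s_i=(i,i+1)(-i,-i-1)\quad(1\leq i<n).
$$
The Coxeter graph is the path $s_1,\dots,s_{n-1}$ with $s_u$ attached to $s_2$. A signed permutation $w$ which fixes all $i>k$ is written $[w(1),\dots,w(k)]$, and $w\xrightarrow{s}w'$ means that $w'=s\ltimes w$.

\begin{dfn}[\cite{HZ2}]\label{defD}
The \emph{basic braid $I_\ast$-transformations} of type $D_n$ are the following transformations of reduced $I_\ast$-expressions, whenever the generators involved exist:
\begin{align*}
1)\ &(\cdots,s_j,s_{j+1},s_j,\cdots)\lra(\cdots,s_{j+1},s_j,s_{j+1},\cdots),\\
2)\ &(\cdots,s_u,s_2,s_u,\cdots)\lra(\cdots,s_2,s_u,s_2,\cdots),\\
3)\ &(\cdots,s_i,s_j,\cdots)\lra(\cdots,s_j,s_i,\cdots)\quad(|i-j|>1),\\
4)\ &(\cdots,s_j,s_u,\cdots)\lra(\cdots,s_u,s_j,\cdots)\quad(j\neq2),\\
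5)\ &(\cdots,s_j,s_{j+1})\lra(\cdots,s_{j+1},s_j),\\
6)\ &(\cdots,s_2,s_u)\lra(\cdots,s_u,s_2),\\
7)\ &(\cdots,s_2,s_3,s_u,s_1,s_2,s_u,s_1,s_3)\lra(\cdots,s_3,s_2,s_u,s_1,s_2,s_u,s_1,s_3).
\end{align*}
In 1) and 2), at least one letter must follow the displayed ones.
\end{dfn}

\begin{thm}\label{mainD}
Let $w$ be an involution in $W(D_n)$. The transformations of Definition \ref{defD} preserve the set of reduced $I_\ast$-expressions for $w$, and any two members of this set are joined by a series of them.
\end{thm}

\begin{proof}
The transformations 1)--4) are the usual braid transformations; the condition imposed on 1) and 2) holds automatically by Remark \ref{ranktwo}. By the same remark, 3)--6) supply a crossing pair for each two-element subset of $S$.

A star with at least three vertices either has type $A_3$ or is $J=\{s_u,s_1,s_2,s_3\}$. A subset of type $A_3$ is not special, because the symmetric group on four letters has trivial centre. The element $w_J=[-1,-2,-3,-4]$ acts as $-1$ on $V_J$ and has rank $(12+4)/2=8$. Starting from $s_u\ltimes s_1\ltimes s_3=s_us_1s_3$, we compute
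$$
[-1,-2,4,3]\xrightarrow{s_2}[-1,4,-3,2]\xrightarrow{s_1}[4,-2,-3,1]\xrightarrow{s_u}[-1,-4,-3,-2]=:b,
$$
and then
$$
b\xrightarrow{s_3}[-1,-3,-2,-4]\xrightarrow{s_2}w_J,\qquad b\xrightarrow{s_2}[-1,-2,-4,-3]\xrightarrow{s_3}w_J .
$$
So the two sequences of eight letters in 7) are reduced $I_\ast$-expressions for $w_J$. They begin with the centre $s_2$ and the leaf $s_3$, and hence form a crossing pair. Now apply Theorem \ref{general} and Proposition \ref{preserve}.
\end{proof}

\section{Weyl groups of type $B_n$}

In this section $\ast=\id$ and $W=W(B_n)$. The simple reflections are $s_0=(1,-1)$ and the elements $s_1,\dots,s_{n-1}$ of Section 3. The Coxeter graph is the path $s_0,s_1,\dots,s_{n-1}$, with $m_{s_0s_1}=4$.

\begin{dfn}[\cite{HZ2}]\label{defB}
The \emph{basic braid $I_\ast$-transformations} of type $B_n$ are the following transformations of reduced $I_\ast$-expressions, whenever the generators involved exist:
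\begin{align*}
1)\ &(\cdots,s_0,s_1,s_0,s_1,\cdots)\lra(\cdots,s_1,s_0,s_1,s_0,\cdots),\\
2)\ &(\cdots,s_j,s_{j+1},s_j,\cdots)\lra(\cdots,s_{j+1},s_j,s_{j+1},\cdots)\quad(j\geq1),\\
3)\ &(\cdots,s_i,s_j,\cdots)\lra(\cdots,s_j,s_i,\cdots)\quad(|i-j|>1),\\
4)\ &(\cdots,s_j,s_{j+1})\lra(\cdots,s_{j+1},s_j)\quad(j\geq1),\\
5)\ &(\cdots,s_0,s_1,s_0)\lra(\cdots,s_1,s_0,s_1),\\
6)\ &(\cdots,s_0,s_1,s_0,s_2,s_1,s_0)\lra(\cdots,s_1,s_0,s_1,s_2,s_1,s_0).
\end{align*}
In 1) and 2), at least one letter must follow the displayed ones.
\end{dfn}

\begin{thm}\label{mainB}
Let $w$ be an involution in $W(B_n)$. The transformations of Definition \ref{defB} preserve the set of reduced $I_\ast$-expressions for $w$, and any two members of this set are joined by a series of them.
\end{thm}

\begin{proof}
By Remark \ref{ranktwo}, 1)--3) are the usual braid transformations, and 3)--5) supply a crossing pair for each two-element subset of $S$. Subsets of type $A_3$ are again not special. The only other star with at least three vertices is $J=\{s_0,s_1,s_2\}$. The element $w_J=[-1,-2,-3]$ acts as $-1$ on $V_J$ and has rank $(9+3)/2=6$. We have $s_2\ltimes s_1\ltimes s_0=[1,2,-3]$, and
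\begin{gather*}
[1,2,-3]\xrightarrow{s_0}[-1,2,-3]\xrightarrow{s_1}[1,-2,-3]\xrightarrow{s_0}w_J,\\
{[1,2,-3]}\xrightarrow{s_1}[2,1,-3]\xrightarrow{s_0}[-2,-1,-3]\xrightarrow{s_1}w_J .
\end{gather*}
So the two sequences of six letters in 6) are reduced $I_\ast$-expressions for $w_J$. They begin with the leaf $s_0$ and the centre $s_1$, and hence form a crossing pair. Now apply Theorem \ref{general} and Proposition \ref{preserve}.
\end{proof}

\section{An application}

We return to an arbitrary $(W,S,\ast)$. At the end of \cite{HZ2} it was conjectured that a finite list of transformations can be described for all such systems at once. This was proved in \cite[Theorem 1.2 and Section 4]{HH}. Section 2 gives it with no further work.

\begin{cor}[Hansson--Hultman]
The reduced $I_\ast$-expressions for any $w\in I_\ast$ are connected by the usual braid transformations together with one right end transformation, given by any crossing pair, for each subset $J=J^\ast$ of the following kinds:
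\begin{enumerate}
\item[a)] $J=\{s,t\}$ with $2\leq m_{st}<\infty$;
\item[b)] $J$ has type $A_3$, and $\ast$ exchanges its two leaves;
\item[c)] $J$ has type $B_3$, $H_3$ or $D_4$, and $\ast$ fixes it pointwise.
\end{enumerate}
\end{cor}

\begin{proof}
The stars of finite type with at least three vertices are $A_3$, $B_3$, $H_3$ and $D_4$. Such a star is special exactly when $\delta=-w_J$ on $V_J$. The map $-w_J$ exchanges the simple roots of the two leaves in type $A_3$, and is the identity on $V_J$ in the other three types. So the listed subsets are the special ones, and Theorem \ref{general} applies.
\end{proof}

Finally we check that the transformations attached to stars are needed, as is also known from \cite{HZ2,HH}.

\begin{prop}
Let $J$ be special with $|J|\geq3$. Then Theorem \ref{general} fails for $w=w_J$ if the transformation attached to $J$ is omitted. In particular, one cannot omit {\rm 7)} from Definition \ref{defD} when $n\geq4$, or {\rm 6)} from Definition \ref{defB} when $n\geq3$.
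\end{prop}

\begin{proof}
We show that no other transformation moves the first letter of a reduced $I_\ast$-expression for $w$ from one side of $J$ to the other. The transformation attached to $J'$ can change the first letter only by rewriting the whole expression, which forces $w_{J'}=w_J$ and so $J'=J$.

A usual braid transformation between the sides would need a reduced $I_\ast$-expression for $w$ beginning with $m=m_{st}\geq3$ letters from $K=\{s,t\}$, where $s$ is the centre and $t$ is a leaf. Since $\wt w=-1$ on $V_J$, it commutes with $W_K$. By (\ref{action}), for $r\in K$ and $z\in W_K$ with $z^2=1$ we have
$$
r\ltimes(zw)=(r\ltimes_{\id}z)\,w,
$$
where $\ltimes_{\id}$ is the operation of the system $(W_K,K,\id)$. So applying $m$ letters from $K$ to $w$ leads to an element $zw$ of this form. By Remark \ref{ranktwo}, the same element is reached from $w$ with fewer than $m$ letters. Its rank therefore exceeds $\rho(w)-m$, and no such expression exists.
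\end{proof}

\end{document}
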